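\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\ff}[2]{#1^{\downarrow #2}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Separation distance for down-up chains]{Separation distance for down-up chains without a diameter condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximal separation distance of down-up walk on the Schur lattice, which Fulman left undetermined, is computed exactly for every size, every number of steps, and all of Borodin's nondegenerate measures. For shifted Plancherel measure there is a cutoff at $\frac23 n\log n$. The same method solves the degenerate series on the Young, Jack and Kingman lattices. Limit profiles and a necessary and sufficient condition for cutoff follow for all of these chains.
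\end{abstract}

\maketitle

\section{Introduction}

Fulman \cite{F1} used commutation relations of the kind studied by Stanley \cite{St} and Fomin \cite{Fo} to compute the maximal separation distance
\[ s^*(r)=\max_{\mu,\lambda}\left[1-\frac{K^r(\mu,\lambda)}{M_n(\lambda)}\right] \]
of certain Markov chains $K$ on partitions of $n$. A step removes a box and then adds a box, and $M_n$ is the stationary distribution. For nondegenerate z-measures on the Young lattice, and for Pitman's distributions on the Kingman lattice, he showed that the maximum occurs at the pair $(n),(1^n)$ and that
\begin{equation}\label{old}
s^*(r)=\pp(\xi_2+\cdots+\xi_n>r).
\end{equation}
Here the $\xi_i$ are independent geometric variables on $\{1,2,\dots\}$ with success probabilities
\begin{equation}\label{pi}
\pi_i=\frac{i(\theta+i-1)}{n(\theta+n-1)},
\end{equation}
and $\theta$ is a parameter of the measure. He found the limit profile for $\theta=\infty$ (Plancherel measure) and for $\theta=1$.

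This method needs two states whose distance is one less than the number of distinct eigenvalues. Such a diameter condition also underlies Fulman's later work on rooted trees \cite{F2}, and it is assumed in the general separation theorem of F\'eray and Rivera-Lopez \cite[Section 3.6]{FR}. It fails on the Schur lattice of strict partitions. Section 6 of \cite{F1} notes this obstacle, leaves the separation distance undetermined, and proves that $\frac12 n\log n+cn$ steps suffice in total variation. The condition also fails for the degenerate measures supported on partitions with at most $k$ rows, where $3\le k<n$. These include the Schur--Weyl measures.

The purpose of this paper is to remove the diameter condition for all of these families. Let $\delta_n$ be the state which is smallest in dominance order. We prove that for every $n$ and $r$ the maximum occurs at $(n),\delta_n$, and that
\begin{equation}\label{new}
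s^*(r)=\pp(\xi_{J+1}+\cdots+\xi_n>r),
\end{equation}
where $J$ is independent of the $\xi_i$ and has an explicit distribution. Formula (\ref{old}) is the case $J=1$. For shifted Plancherel measure $J$ has order $n^{1/3}$, and
\[ \lim_{n\to\infty}s^*\left(\tfrac23 n\log n+cn\right)=1-\exp\left(-\tfrac16e^{-3c}\right). \]
Thus separation takes longer than total variation by a constant factor, but less time than the $n\log n$ steps needed on the Young lattice. We also allow the parameters to vary arbitrarily with $n$, and show that there is a separation cutoff if and only if $\theta\to\infty$.

The main work is to locate the maximum. In \cite{F1} the ratio $K^r(\mu,\lambda)/M_n(\lambda)$ is expanded in non-negative terms, and each term that depends on $\mu,\lambda$ vanishes at $(n),(1^n)$. In our examples no pair makes all of these terms vanish, so each term needs a sharp lower bound. We derive it from a correlation inequality for random tableaux, proved by following a marked corner as a tableau grows.

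Section \ref{downup} describes the chains and states the main theorem. Section \ref{comm} uses the commutation relation to reduce the theorem to three inequalities about a single step. Section \ref{schur} proves these for the Schur lattice, and Section \ref{jack} treats the Young, Jack and Kingman lattices. Section \ref{asym} gives the asymptotics.

\section{Down-up chains}\label{downup}

In each example a random diagram grows from $\emptyset$ one box at a time, with transition probabilities $p^\uparrow$. Let $M_n$ be its law after $n$ steps and let $\Gamma_n$ be the support of $M_n$. The time reversal
\[ p^\downarrow(\rho,\nu)=\frac{M_{n-1}(\nu)p^\uparrow(\nu,\rho)}{M_n(\rho)} \]
is the down chain. The chain $K$ on $\Gamma_n$ takes a down step followed by an up step. We write $\ff{a}{m}=a(a-1)\cdots(a-m+1)$, and formulas with an infinite parameter are to be read as limits.

{\it Example 1: Young and Jack lattices.} Fix $\beta>0$; the Young lattice is $\beta=1$. The box in row $i$ and column $j$ has content $(j-1)-\beta(i-1)$. Let $X(\nu)$ be the set of contents of the addable boxes of $\nu$, and let $\nu+x$ be the result of adding the box of content $x$. Let $Y(\nu)$ consist of the numbers $c+1-\beta$, where $c$ is the content of a removable box. The numbers $t_\nu(x)$ defined by
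\begin{equation}\label{G}
G_\nu(u):=\frac{\prod_{y\in Y(\nu)}(u-y)}{\prod_{x\in X(\nu)}(u-x)}=\sum_{x\in X(\nu)}\frac{t_\nu(x)}{u-x}
\end{equation}
form a positive probability distribution with mean $0$ and variance $\beta|\nu|$. They are the up probabilities of Jack--Plancherel measure. The z-measures have
\[ p^\uparrow(\nu,\nu+x)=\frac{(z+x)(z'+x)}{zz'+\beta|\nu|}\,t_\nu(x)\qquad(\nu\ne\emptyset), \]
and their down chain does not depend on $z,z'$. See \cite{K} and \cite[Sections 3--5]{O}. We put $\theta=zz'/\beta$.

{\it Example 2: Kingman lattice.} Suppose that $\nu\neq\emptyset$ has $\ell$ rows, of which $m_s$ have length $s$. Pitman's up chain \cite{Pi} lengthens a row of length $s$ with probability $m_s(s-\alpha)/(\theta+|\nu|)$. It starts a new row with probability $(\theta+\alpha\ell)/(\theta+|\nu|)$.

{\it Example 3: Schur lattice.} The states are strict partitions, drawn as shifted diagrams. It is convenient here to call $\binom{j-i+1}{2}$ the content of the box $(i,j)$. Let $X(\nu)$ be the set of contents of addable boxes, and let $Y(\nu)$ be the set of nonzero contents of removable boxes. Then (\ref{G}) defines a positive probability distribution $t_\nu$ with mean $|\nu|$. Borodin's measures \cite{B} have
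\[ p^\uparrow(\nu,\nu+x)=\frac{\theta+x}{\theta+|\nu|}\,t_\nu(x),\qquad 0<\theta\le\infty. \]
These facts are in \cite[Sections 2--3]{Pe1}, where the parameter is $2\theta$. The case $\theta=\infty$ is shifted Plancherel measure $2^{n-\ell(\lambda)}g_\lambda^2/n!$, where $g$ counts standard shifted tableaux. For every $\theta$, the down chain from $\lambda$ traces out a uniformly random standard tableau of shape $\lambda$.

We divide the measures into three classes, each with a distinguished state $\delta_n$.
\begin{enumerate}
\item[(I)] The z-measures and Pitman distributions with $\theta>-1$ for which $(n),(1^n)\in\Gamma_n$. This includes the principal and complementary series, the Plancherel limit, and the range $0\le\alpha<1$, $\theta>-\alpha$. Here $\delta_n=(1^n)$.
\item[(II)] For an integer $k\ge2$, the z-measures with $z=k\beta$ and $(k-1)\beta<z'\le\infty$, and the Pitman distributions with $\theta>0$ and $\alpha=-\theta/k$. The states are the partitions with at most $k$ rows. Here $\delta_n$ has $k$ parts, possibly zero, which differ by at most one. Put $q_j=kj$.
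\item[(III)] Borodin's measures. Put $q_j=\binom{j+1}{2}$ and write $n=q_N-d$ with $0\le d<N$. Here $\delta_n$ is the staircase $(N,N-1,\dots,1)$ with the part $d$ deleted; nothing is deleted if $d=0$.
\end{enumerate}
In classes II and III, $N$ always denotes the integer with $q_{N-1}<n\le q_N$. It is the largest part of $\delta_n$, and every $\lambda\in\Gamma_n$ has $\lambda_1\ge N$.

Let $h_\lambda(\nu)$ be the chance that the down chain started at $\lambda$ visits $\nu$, and set
\[ \Lambda_n(m)=\frac{h_{\delta_n}((m))}{M_m((m))},\qquad 1\le m\le n. \]

\begin{theorem}\label{main}
Consider a measure in class I, II or III, and let $n\ge2$. There is a random variable $J$ in $\{1,\dots,n\}$ with $\pp(J\ge m)=\Lambda_n(m)$. If $J$ is independent of the $\xi_i$, then for all integers $r\ge0$,
\[ s^*(r)=1-\frac{K^r((n),\delta_n)}{M_n(\delta_n)}=\pp(\xi_{J+1}+\cdots+\xi_n>r). \]
In class I, $J=1$. Otherwise, writing $d_1,d_2,\dots$ for the nonzero parts of $\delta_n$,
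\[ \Lambda_n(m)=\frac{1}{\ff{n}{m}}\prod_{j=1}^{m-1}\frac{\theta+j}{\theta+q_j}\times
\begin{cases}
\displaystyle k^{m-1}\sum_i\ff{d_i}{m}&\text{in class II},\\[3mm]
\displaystyle\frac{m!}{2^{m-1}}\sum_i\ff{d_i}{m}\prod_{l\ne i}\frac{d_i+d_l}{d_i-d_l}&\text{in class III}.
\end{cases} \]
When $n=q_N$, both expressions reduce to
\begin{equation}\label{product}
\Lambda_n(m)=\prod_{j=1}^{m-1}\frac{(n-q_j)(\theta+j)}{(n-j)(\theta+q_j)}.
\end{equation}
\end{theorem}

{\it Remarks:}
\begin{enumerate}
\item Class I is covered by the arguments of \cite{F1} and \cite{FR}. In class II with $k=2$ the chain is a birth-death chain, for which see \cite{DF}.
\item Apart from transposition and the trivial one-row system, classes I and II contain every z-measure with $\theta>-1$ which is defined at all levels. Indeed, if some $(1^n)$ has mass zero, we may take $z=k\beta$ with $k$ minimal. For $k\ge2$, positivity at $(1^k)$ then forces $z'>(k-1)\beta$. We do not treat the measures whose growth stops at a finite rectangle or staircase.
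\end{enumerate}

\section{Commutation relations and a one-step criterion}\label{comm}

Let $U$ and $D$ be the up and down chains, regarded as operators on linear combinations of diagrams and composed from right to left. A subscript denotes restriction to a level. For $m\ge2$,
\begin{equation}\label{cr}
D_{m+1}U_m=a_mU_{m-1}D_m+(1-a_m)I,\qquad a_m=\frac{m(\theta+m-1)}{(m+1)(\theta+m)}.
\end{equation}
See \cite{F1} for the Young and Kingman lattices, and \cite{Pe2}, \cite{FR} for the Jack and Schur lattices. The identity is rational in the parameters, so it persists in the degenerate and limiting cases.

For $\mu,\lambda\in\Gamma_n$ define
\[ R_m(\mu,\lambda)=\sum_{\nu\in\Gamma_m}\frac{h_\mu(\nu)h_\lambda(\nu)}{M_m(\nu)}. \]
Let $L_r$ be the chain which starts at $n$, moves from $m\ge2$ to $m-1$ with probability $\pi_m$, and otherwise stays in place. The next lemma is a probabilistic form of \cite[Proposition 4.5]{F1}. The chain $L_r$ is a discrete version of the line of descent process of population genetics \cite{T}.

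\begin{lemma}\label{death}
For all $\mu,\lambda\in\Gamma_n$ and $r\ge0$, one has $K^r(\mu,\lambda)/M_n(\lambda)=\ee[R_{L_r}(\mu,\lambda)]$.
\end{lemma}

\begin{proof}
Put $\Pi_m=(U^{n-m}D^{n-m})_n$. Since $a_m\cdots a_{n-1}=\pi_m$, repeated use of (\ref{cr}) gives
\[ \Pi_m(UD)_n=\pi_m\Pi_{m-1}+(1-\pi_m)\Pi_m\qquad(2\le m\le n). \]
Also $\Pi_1(UD)_n=\Pi_1$, because $\Pi_1$ sends every diagram to $M_n$. Hence $(UD)_n^r=\ee[\Pi_{L_r}]$. By time reversal, the up chain goes from $\nu\in\Gamma_m$ to $\lambda$ with probability $M_n(\lambda)h_\lambda(\nu)/M_m(\nu)$. So the coefficient of $\lambda$ in $\Pi_m\mu$ is $M_n(\lambda)R_m(\mu,\lambda)$.
\end{proof}

Note that $R_m((n),\delta_n)=\Lambda_n(m)$ and $R_1=1$. We will prove that $\Lambda_n(m)$ is non-increasing in $m$ and that
\begin{equation}\label{key}
R_m(\mu,\lambda)\ge\Lambda_n(m)\qquad\text{for all }\mu,\lambda\in\Gamma_n\text{ and }1\le m\le n.
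\end{equation}
Lemma \ref{death} then shows that $(n),\delta_n$ is an extremal pair and that
\[ s^*(r)=1-\ee[\Lambda_n(L_r)]=\pp(L_r>J), \]
with $J$ independent of $L$. This is (\ref{new}), since $L$ spends a time distributed as $\xi_i$ in state $i$. In class I one has $\Lambda_n(m)=0$ for $m\ge2$, so there is nothing more to prove.

For the other classes, read the trajectory of the down chain from $\lambda$ in the upward direction. This is a Markov chain with transition probabilities
\[ p_\lambda(\nu,\rho)=\frac{h_\lambda(\rho)p^\downarrow(\rho,\nu)}{h_\lambda(\nu)}\qquad(\nu\subsetneq\lambda). \]
For $\theta=\infty$ and $1\le j<N$, put
\[ \gamma_j=\frac{\Lambda_n(j+1)}{\Lambda_n(j)}=\frac{p_{\delta_n}((j),(j+1))}{p^\uparrow((j),(j+1))}. \]

\begin{prop}\label{crit}
Consider class III, or the z-measures of class II with $k,\beta$ fixed. Suppose that for $\theta=\infty$ the following hold whenever $1\le j<N$ and $\mu,\lambda\in\Gamma_n$.
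\begin{enumerate}
\item[(a)] For each $\nu\in\Gamma_j$ contained in both $\mu$ and $\lambda$,
\[ S(\nu):=\sum_{\rho}\frac{p_\mu(\nu,\rho)p_\lambda(\nu,\rho)}{p^\uparrow(\nu,\rho)}\ge\frac{n-q_{\nu_1}}{n-j}, \]
where the sum is over the $\rho\in\Gamma_{j+1}$ containing $\nu$.
\item[(b)] $p_\lambda((j),(j+1))\ge p_{\delta_n}((j),(j+1))$.
\item[(c)] $\gamma_j\le(n-q_{j-1})/(n-j)$.
\end{enumerate}
Then for every allowed $\theta$, the sequence $\Lambda_n(m)$ is non-increasing and (\ref{key}) holds.
\end{prop}

\begin{proof}
First let $\theta=\infty$. The definitions give
\begin{equation}\label{rec}
R_{j+1}(\mu,\lambda)=\sum_{\nu\in\Gamma_j,\ \nu\subseteq\mu\cap\lambda}\frac{h_\mu(\nu)h_\lambda(\nu)}{M_j(\nu)}\,S(\nu).
\end{equation}
We claim that $S(\nu)\ge\gamma_j$ for $1\le j<N$. If $\nu\ne(j)$, then $\nu_1\le j-1$, and the claim follows from (a) and (c).

Suppose that $\nu=(j)$. Let $p,u,v$ be the chances of moving to $(j+1)$ under $p^\uparrow,p_\mu,p_\lambda$. By (b), $u$ and $v$ lie in $[\gamma_jp,1]$. The number $p$ is a weighted average of the $p_\kappa((j),(j+1))$ over $\kappa\in\Gamma_n$, so (b) also gives $\gamma_j\le1$. If $p=1$ then $S(\nu)=1$. Otherwise there are exactly two possible moves, and
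\[ S(\nu)=1+\frac{(u-p)(v-p)}{p(1-p)}\ge1-\frac{(p-\gamma_jp)(1-p)}{p(1-p)}=\gamma_j. \]
This proves the claim. By (\ref{rec}), $R_m\ge\gamma_1\cdots\gamma_{m-1}=\Lambda_n(m)$ for $m\le N$. For $m>N$ one has $\Lambda_n(m)=0$.

Now let $\theta$ be finite. The down chain is unchanged. The up probability for a box of content $x$ at level $j$ is multiplied by $(\theta+kx)/(\theta+j)$ in class II, and by $(\theta+x)/(\theta+j)$ in class III. This factor is positive and at most $(\theta+q_j)/(\theta+j)$, with equality for the move from $(j)$ to $(j+1)$. Therefore
\begin{equation}\label{theta}
M_m^{\theta}(\nu)\le M_m^\infty(\nu)\prod_{j=1}^{m-1}\frac{\theta+q_j}{\theta+j},\qquad\text{with equality for }\nu=(m).
\end{equation}
Since $q_j\ge j$, both conclusions follow from the case $\theta=\infty$.
\end{proof}

Condition (b) has another consequence. Multiplying over $j$ gives $h_\lambda((m))\ge h_{\delta_n}((m))$ for all $\lambda\in\Gamma_n$. Taking one down step from $\delta_{n+1}$, we obtain
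\begin{equation}\label{mono}
h_{\delta_{n+1}}((m))\ge h_{\delta_n}((m))\qquad(0\le m\le n).
\end{equation}

To prove (a) we will use the following residue identity.

\begin{lemma}\label{res}
Let $p^*$ be a strictly positive probability distribution on a finite set $X\subset\mathbb{R}$. Let
\[ H(u)=\epsilon u+C+\sum_{x\in X}\frac{p^*(x)}{x-u}, \]
where $\epsilon\ge0$ and $C\in\mathbb{R}$ are not both zero. For a zero $y$ of $H$ put $w_y=1/H'(y)$. For a probability distribution $p$ on $X$ put
\[ b_p(u)=\sum_{x\in X}\frac{p(x)-p^*(x)}{x-u}. \]
Then $w_y>0$, and for any probability distributions $p,p'$ on $X$,
\[ \sum_x\frac{p(x)p'(x)}{p^*(x)}=1+\sum_yw_yb_p(y)b_{p'}(y),\qquad\sum_yw_yb_p(y)=0. \]
If $\epsilon>0$, then also $\sum_yw_y\,y\,b_p(y)=0$.
\end{lemma}

\begin{proof}
The function $H$ has nonzero imaginary part off the real line, and positive derivative on the real line away from $X$. So its zeros are real and simple, and $w_y>0$.

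Since $b_p(u)=O(u^{-2})$ at infinity, the residues of $b_pb_{p'}/H$ sum to zero. The residue at $x\in X$ is $-(p(x)-p^*(x))(p'(x)-p^*(x))/p^*(x)$, which gives the first identity. The other two come in the same way from $b_p/H$ and $ub_p/H$, which have no poles in $X$.
\end{proof}

\section{The Schur lattice}\label{schur}

In this section $\theta=\infty$. We verify the three conditions of Proposition \ref{crit} for class III.

\subsection{A correlation inequality}

The key step is the following positivity lemma.

\begin{lemma}\label{markS}
Let $\nu\subset\lambda$ be strict partitions of sizes $j<n$, and let $y\in Y(\nu)$. Then
\[ 1+(n-j)\sum_{x\in X(\nu)}\frac{p_\lambda(\nu,\nu+x)}{x-y}\ge0, \]
with equality if $\lambda$ is a staircase.
\end{lemma}

\begin{proof}
Choose a uniformly random path $\nu=\nu^0\nearrow\cdots\nearrow\nu^{n-j}=\lambda$, and let $x_i$ be the content of the $i$th box added. We construct non-negative measures $W_i$ on $Y(\nu^i)$. Let $W_0$ be a unit mass at $y$. To pass from $W_{i-1}$ to $W_i$, write $x=x_i$ and replace each unit of mass at $v$ by
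\[ 1-\frac{x+v}{(x-v)^2}\ \text{ units at }v\qquad\text{and}\qquad\frac{2x}{(x-v)^2}\ \text{ units at }x. \]
If $x=\binom{s+1}{2}$, then
\begin{equation}\label{tri}
(x-v)^2-x-v=\left(v-\binom s2\right)\left(v-\binom{s+2}2\right).
\end{equation}
Since $v$ is a triangular number other than $x$, the first amount is non-negative. It vanishes when the new box is adjacent to the corner $v$, which is the only way for that corner to stop being removable. The second amount vanishes when $x=0$. Thus $W_i$ is a non-negative measure on $Y(\nu^i)$.

At step $i$ the total mass changes by
\[ \phi_i=\sum_v\frac{W_{i-1}(v)}{x_i-v}. \]
We show that $\ee[\phi_{i+1}]=\ee[\phi_i]$. Write $x=x_i$ and $x'=x_{i+1}$, and let $v\in Y(\nu^{i-1})$. The numbers $v,x,x'$ are distinct. Indeed, between successive boxes on one diagonal at least one other box must be added, and at least two must be added if the diagonal is not the main one. A unit of $W_{i-1}$ at $v$ contributes to $\phi_{i+1}-\phi_i$ the amount
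\begin{multline*}
\left(1-\frac{x+v}{(x-v)^2}\right)\frac1{x'-v}+\frac{2x}{(x-v)^2(x'-x)}-\frac1{x-v}\\
=\frac{x+x'-(x'-x)^2}{(x'-x)(x-v)(x'-v)}.
\end{multline*}
Condition on all $\nu^l$ with $l\ne i$; this determines $W_{i-1}$. If the two new boxes are adjacent, the last numerator is zero by (\ref{tri}). Otherwise their two orders are equally likely, and the expression is antisymmetric in $x,x'$. In both cases the conditional mean is zero.

So the expected total mass of $W_{n-j}$ is $1+(n-j)\ee[\phi_1]$, which is the quantity in the lemma. It is non-negative. For a staircase it is zero, because $Y(\lambda)$ is then empty.
\end{proof}

\begin{prop}\label{aS}
Condition (a) holds in class III. Moreover, if $n=q_N$, then $\gamma_j=(n-q_j)/(n-j)$ for $1\le j<N$.
\end{prop}

\begin{proof}
The largest element of $X(\nu)$ is $q_{\nu_1}\le q_{N-1}<n$. Hence
\[ p^*(x)=t_\nu(x)\frac{n-x}{n-j} \]
is a positive probability distribution. Apply Lemma \ref{res} to
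\[ H(u)=\frac{(u-n)G_\nu(u)}{n-j}=\frac1{n-j}+\sum_x\frac{p^*(x)}{x-u}, \]
whose zeros are $n$ and the points of $Y(\nu)$. Write $b_\lambda$ for $b_p$ when $p(x)=p_\lambda(\nu,\nu+x)$. At a zero $y$ of $H$,
\[ b_\lambda(y)=\frac1{n-j}+\sum_x\frac{p_\lambda(\nu,\nu+x)}{x-y}. \]
By Lemma \ref{markS} this is non-negative on $Y(\nu)$. The relation $\sum w_yb_\lambda(y)=0$ then gives $b_\lambda(n)\le0$. The same signs hold for $\mu$, so every product $b_\mu(y)b_\lambda(y)$ is non-negative. Therefore
\begin{equation}\label{corr}
\sum_x\frac{p_\mu(\nu,\nu+x)p_\lambda(\nu,\nu+x)}{p^*(x)}\ge1.
\end{equation}
Condition (a) follows because $p^*(x)/t_\nu(x)\ge(n-q_{\nu_1})/(n-j)$.

If $\lambda$ is a staircase, then $b_\lambda$ vanishes on $Y(\nu)$, and hence also at $n$. Taking $p=p'$ in Lemma \ref{res} shows that $p_\lambda(\nu,\nu+x)=p^*(x)$ for all $x$. The case $\nu=(j)$, $x=q_j$ gives $\gamma_j$.
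\end{proof}

\subsection{One-row probabilities}

Ivanov's formula \cite[Theorem 1.6]{I} for skew shifted tableaux, with inner shape a row of length $m\ge1$, states that
\begin{equation}\label{iv}
h_\lambda((m))=\frac{g_{\lambda/(m)}}{g_\lambda}=\frac1{\ff{n}{m}}\sum_i\ff{\lambda_i}{m}\prod_{l\ne i}\frac{\lambda_i+\lambda_l}{\lambda_i-\lambda_l}.
\end{equation}
A rational function $F$ which is finite at infinity has a unique formal expansion there of the form
\[ F=\sum_{j\ge0}F_je_j,\qquad e_j=\frac1{(u-1)\cdots(u-j)}. \]
If $F_0=0$, then
\begin{equation}\label{mult}
((u-s)F)_j=F_{j+1}+(j-s)F_j.
\end{equation}
In particular $a/(u-a)=\sum_{j\ge1}\ff{a}{j}e_j$. Put $F^\lambda=\prod_i(u+\lambda_i)/(u-\lambda_i)$. Partial fractions and (\ref{iv}) give $F^\lambda_j=2\ff{n}{j}h_\lambda((j))$ for $1\le j\le n$. Hence, for $1\le j<N$,
\begin{equation}\label{ratio}
(n-j)\,p_\lambda((j),(j+1))=F^\lambda_{j+1}/F^\lambda_j.
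\end{equation}

Let $\mathcal C$ be the set of functions $\prod_{b\in B}(u+b)/\prod_{a\in A}(u-a)$, where $A\ne\emptyset$ and $B$ are finite sets of positive integers with $|B|\le|A|$. The next lemma is a substitute for log-concavity of the coefficients.

\begin{lemma}\label{lc}
Let $F\in\mathcal C$. Then $F_j>0$ for $|A|-|B|\le j\le\max A$, and $F_j=0$ for all other $j$. On this interval, $r_j=j+F_{j+1}/F_j$ is non-increasing.
\end{lemma}

\begin{proof}
Let $m=\max A$. Then $F$ is obtained from $e_m$ by multiplying successively by $m-|A|+|B|$ factors $u-s_i$, where $m>s_1>s_2>\cdots$ are integers. We use induction on the number of factors.

Just before the $i$th multiplication the coefficients are positive exactly on $[l,m]$, where $l=m-i+1\ge1$, and $s=s_i\le l-1$. By (\ref{mult}), the new coefficients are positive exactly on $[l-1,m]$. The new ratios $r'_j$ satisfy
\[ r'_{l-1}=r_l+(l-1-s)\ge r_l,\qquad r'_m=r_m=m, \]
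and for $l\le j<m$,
\[ r'_j=r_j-\frac{r_j-j}{r_j-s}\,(r_j-r_{j+1})\in[r_{j+1},r_j]. \]
So the new ratios interlace the old ones, and are again non-increasing.
\end{proof}

\begin{prop}\label{bS}
Condition (b) holds in class III.
\end{prop}

\begin{proof}
Call an integer in $[1,\lambda_1]$ a gap if it is not a part of $\lambda$. The only strict partition of $n$ with at most one gap is $\delta_n$. If $\lambda\neq\delta_n$, let $a$ be its largest gap and let $b+1<a$ be its smallest. Replace the parts $a+1,b$ by $a,b+1$, where $b=0$ is allowed. The result is a strict partition $\kappa$ of $n$ with a smaller sum of squares. By (\ref{ratio}) and iteration, it suffices to show that
\[ F^\lambda_{j+1}\ge\eta F^\lambda_j,\qquad\text{where }\eta=F^\kappa_{j+1}/F^\kappa_j. \]

Call $F\in\mathcal C$ good if its largest pole exceeds $j$ and $F_{j+1}\ge\eta F_j$. Suppose that $F$ and $\tilde F=(u-s)F$ both lie in $\mathcal C$, and that $\tilde F$ is good. We claim that $F$ is good. Its largest pole exceeds $j$, so we may assume that $F_j>0$. Then $F_{j+1}$ and $\tilde F_{j+1}$ are positive by Lemma \ref{lc}. By (\ref{mult}), $\tilde F_i=(r_i-s)F_i$ for $i=j,j+1$. Since $0<r_{j+1}-s\le r_j-s$, we get $F_{j+1}/F_j\ge\tilde F_{j+1}/\tilde F_j$, proving the claim.

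The function $F^\kappa$ is good. Dividing by one factor at a time, we stay in $\mathcal C$ and find that
\[ V=\frac{F^\kappa}{(u+a)(u+b+1)(u-a-1)} \]
is good. So is $V/(u-b)$ if $b>0$. Finally, the identity
\[ \frac{(u+x)(u+y)}{(u-x)(u-y)}=1+\frac{2(x+y)u}{(u-x)(u-y)}, \]
applied to the pairs $(a+1,b)$ and $(a,b+1)$, gives
\[ F^\lambda=F^\kappa+2(a+b+1)(a-b)\left(V+\frac{bV}{u-b}\right). \]
Thus $F^\lambda$ is a non-negative combination of good functions, and $F^\lambda_{j+1}\ge\eta F^\lambda_j$.
\end{proof}

The last condition comes from a symmetry of the staircase.

\begin{prop}\label{cS}
Condition (c) holds in class III.
\end{prop}

\begin{proof}
For $0\le l\le N$, the diagram of $\delta_{q_N-l}$ is the staircase $\{(a,b):1\le a\le b\le N\}$ without the bottom $l$ boxes of its last column. The map $(a,b)\mapsto(N+1-b,N+1-a)$ reverses the order on boxes and exchanges that column with the first row. Hence the number $f(i,l)=g_{\delta_{q_N-l}/(i)}$ is symmetric in $i,l\in\{0,\dots,N\}$.

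Write $n=q_N-d$ with $0\le d<N$. Then
\[ \frac{f(i,d)}{f(i,0)}=\frac{f(d,i)}{f(0,i)}=h_{\delta_{q_N-i}}((d)). \]
This is non-increasing in $i\in\{0,\dots,N\}$ by (\ref{mono}), which is available by Proposition \ref{bS}. It follows that
\[ \frac{f(j+1,d)}{f(j,d)}\le\frac{f(j+1,0)}{f(j,0)}. \]
The two sides are the values of $p_\lambda((j),(j+1))$ for $\lambda=\delta_n$ and for the full staircase. Proposition \ref{aS} therefore gives
\[ \gamma_j\le\frac{q_N-q_j}{q_N-j}=1-\frac{j(j-1)}{2(n+d-j)}. \]
The bound required in (c) is $1-\frac{j(j-3)}{2(n-j)}$. So it suffices to check that $2(n-j)\ge(j-3)d$. Since $n>\binom N2$ and $j,d\le N-1$,
\[ 2(n-j)>(N-1)(N-2)\ge(j-3)d.\qedhere \]
\end{proof}

Proposition \ref{crit} now applies. The formula for $\Lambda_n(m)$ follows from (\ref{iv}), (\ref{theta}) and $M_m^\infty((m))=2^{m-1}/m!$. Formula (\ref{product}) follows from Proposition \ref{aS} and (\ref{theta}). This proves Theorem \ref{main} in class III.

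\section{The Young, Jack and Kingman lattices}\label{jack}

We turn to class II, and first take $z=k\beta$ and $z'=\infty$. Then
\[ p^\uparrow(\nu,\nu+x)=t_\nu(x)(z+x)/z. \]
All diagrams in this section have at most $k$ rows. Let $X'(\nu)$ and $Y'(\nu)$ be the sets of poles and zeros of $(u+z)G_\nu(u)$. Thus $X'(\nu)$ corresponds to the addable boxes in the first $k$ rows. The set $Y'(\nu)$ is $Y(\nu)$ if $\nu$ has $k$ rows, and is $Y(\nu)\cup\{-z\}$ otherwise.

For $x\in X'(\nu)$ write $\bar x=x+1-\beta$. Three facts can be read from the diagram. First, every $v\in Y'(\nu)$ satisfies $v\ge x+1$ or $v\le x-\beta$. Second,
\begin{equation}\label{update}
Y'(\nu+x)=\big(Y'(\nu)\setminus\{x+1,x-\beta\}\big)\cup\{\bar x\}.
\end{equation}
Third,
\begin{equation}\label{chi}
G_{\nu+x}(u)=G_\nu(u)\chi(u-x),\qquad\chi(u)=\frac{u(u-1+\beta)}{(u-1)(u+\beta)}.
\end{equation}

The analog of Lemma \ref{markS} is a monotonicity statement.

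\begin{lemma}\label{markJ}
Let $\nu\subset\lambda$ have sizes $j<n$. Then
\[ B_\lambda(y)=y+\beta(n-j)\sum_{x\in X'(\nu)}\frac{p_\lambda(\nu,\nu+x)}{x-y} \]
is a non-decreasing function of $y\in Y'(\nu)$.
\end{lemma}

\begin{proof}
Run the chain $p_\lambda$ from $\nu$. This gives a path $\nu^0\nearrow\cdots\nearrow\nu^{n-j}=\lambda$ with added contents $x_1,\dots,x_{n-j}$. The probability of a path is proportional to $\prod_it_{\nu^{i-1}}(x_i)$.

Place a marker at $V_0=y$. At step $i$, using fresh randomness, move it to $V_i=\bar x_i$ with probability $\omega(x_i,V_{i-1})$, where
\[ \omega(x,v)=\frac{\beta}{(x-v)(\bar x-v)}. \]
Otherwise set $V_i=V_{i-1}$. On each of the rays $v\ge x+1$ and $v\le x-\beta$, the function $\omega$ equals $1$ at the endpoint and decreases to $0$ as $v$ moves away. So $\omega$ is a probability, and $V_i\in Y'(\nu^i)$ by (\ref{update}).

Two markers can be driven by the same path and the same uniform random variables. They then stay in order. Indeed, $\bar x$ lies between the two rays. If the markers are on the same ray, the nearer one jumps whenever the farther one does. Consequently $\ee[V_{n-j}]$ is non-decreasing in $y$.

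It remains to show that $\ee[V_{n-j}]=B_\lambda(y)$. One has
\[ \ee[V_i-V_{i-1}]=\beta\,\ee\left[\frac1{x_i-V_{i-1}}\right], \]
so it is enough to prove that the right side is the same for all $i$. Suppose that $V_{i-1}=v$, $x_i=x$ and $x_{i+1}=x'$, and put $\eta=x'-x$. Here $x'\ne\bar x$ by (\ref{update}). Also $x'\ne v$, because (\ref{chi}) cannot turn a zero into a pole. The conditional mean of $(x_{i+1}-V_i)^{-1}-(x_i-V_{i-1})^{-1}$ is
\[ \Delta(x,x')=\frac{1-\omega(x,v)}{x'-v}+\frac{\omega(x,v)}{x'-\bar x}-\frac1{x-v}
=-\frac{(\eta-1)(\eta+\beta)}{(\eta-1+\beta)(x-v)(x'-v)}. \]
Now condition only on $V_{i-1}$ and on the $\nu^l$ with $l\ne i$. If the two boxes are adjacent, then $\eta\in\{1,-\beta\}$ and $\Delta=0$. Otherwise both orders are possible. By (\ref{chi}), their probabilities are proportional to $\chi(\eta)$ and $\chi(-\eta)$. Since
\[ \chi(\eta)\Delta(x,x')=\frac{x-x'}{(x-v)(x'-v)} \]
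is antisymmetric, the conditional mean is again zero.
\end{proof}

{\it Remark:} When $\beta=1$, the jump probabilities $(x-v)^{-2}$ are the squares of the diagonal entries in Young's orthogonal form. The weights in Lemma \ref{markS} were suggested by the projective version of that form \cite{N}.

\begin{prop}\label{aJ}
Condition (a) holds for the z-measures of class II.
\end{prop}

\begin{proof}
Put $\zeta=n/k$. The points of $X'(\nu)$ and $Y'(\nu)$ are at most $\nu_1\le N-1<\zeta$. By the values of the mean and variance of $t_\nu$,
\[ p^*(x)=p^\uparrow(\nu,\nu+x)\frac{n-kx}{n-j}=t_\nu(x)\frac{(z+x)(\zeta-x)}{\beta(n-j)} \]
is a positive probability distribution on $X'(\nu)$. The function
\[ H(u)=\frac{(u+z)(u-\zeta)G_\nu(u)}{\beta(n-j)} \]
has the form required in Lemma \ref{res}, with $\epsilon=1/(\beta(n-j))$. Its zeros are $\zeta$ and the points of $Y'=Y'(\nu)$. With $b_\lambda$ defined as before, $b_\lambda(y)=\epsilon B_\lambda(y)+C$ on $Y'$. This is non-decreasing by Lemma \ref{markJ}.

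The two linear relations in Lemma \ref{res} give
\[ \sum_{y\in Y'}w_y(\zeta-y)b_\lambda(y)=0. \]
Since $\zeta-y$ is positive and decreasing, Chebyshev's sum inequality implies that $\sum_{y\in Y'}w_yb_\lambda(y)\ge0$. Hence $b_\lambda(\zeta)\le0$. The same holds for $\mu$, so $b_\mu(\zeta)b_\lambda(\zeta)\ge0$. A second use of Chebyshev's inequality gives
\[ \sum_{y\in Y'}w_y\sum_{y\in Y'}w_yb_\mu(y)b_\lambda(y)\ge\sum_{y\in Y'}w_yb_\mu(y)\sum_{y\in Y'}w_yb_\lambda(y)\ge0. \]
Lemma \ref{res} now yields (\ref{corr}) for the present $p^*$. Condition (a) follows because $n-kx\ge n-q_{\nu_1}$.
\end{proof}

For the remaining conditions we use the Jack polynomials $P_\lambda(x_1,\dots,x_k)$, with parameter $1/\beta$ in the notation of \cite{M}. Their coefficients are non-negative \cite[VI.10]{M}. So there is a random variable $A_\lambda$ on the non-negative integers with
\[ \ee[x^{A_\lambda}]=P_\lambda(x,1,\dots,1)/P_\lambda(1,\dots,1). \]
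The binomial formula \cite[(3.2), (3.8) and (5.2)]{OO} states that
\[ \frac{P_\lambda(1+x_1,\dots,1+x_k)}{P_\lambda(1,\dots,1)}=\sum_{\nu\subseteq\lambda}\binom{n}{|\nu|}h_\lambda(\nu)\frac{P_\nu(x_1,\dots,x_k)}{P_\nu(1,\dots,1)}. \]
Since $t_{(j)}(j)=\beta/(\beta+j)$, formula (3.1) of \cite{OO} gives
\[ P_{(m)}(1,\dots,1)=\prod_{j=0}^{m-1}\frac{k\beta+j}{\beta+j}=k^mM_m((m)). \]
Setting $x_2=\cdots=x_k=0$ in the binomial formula, we conclude that
\begin{equation}\label{moment}
\frac{h_\lambda((m))}{M_m((m))}=\frac{k^m}{\ff{n}{m}}\,\ee[\ff{A_\lambda}{m}].
\end{equation}
In particular $\ee[A_\lambda]=n/k$.

Write $a=N-1$ and $n=ka+b$ with $1\le b\le k$. Then $P_{\delta_n}$ is $(x_1\cdots x_k)^a$ times the $b$th elementary symmetric polynomial. So $A_{\delta_n}$ is a uniformly chosen one of the $k$ parts of $\delta_n$, and takes values in $\{a,a+1\}$.

\begin{prop}\label{bJ}
Conditions (b) and (c) hold for the z-measures of class II.
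\end{prop}

\begin{proof}
Let $1\le j\le a$, and put
\[ c=\frac{\ee[A_{\delta_n}\cdot\ff{A_{\delta_n}}{j}]}{\ee[\ff{A_{\delta_n}}{j}]}\in[a,a+1]. \]
By (\ref{moment}), $\gamma_j=k(c-j)/(n-j)$. Since $kc\le ka+k<n+k$, this proves (c).

Again by (\ref{moment}), condition (b) says that $\ee[\psi(A_\lambda)]\ge0$, where $\psi(s)=\ff{s}{j}(s-c)$. For integers $s\ge0$,
\[ \psi(s+1)-\psi(s)=\ff{s}{j}+j\,\ff{s}{(j-1)}(s+1-c). \]
These increments are at most $\ff{a}{j}$ for $s<a$. For $s\ge a$ they are at least $\ff{a}{j}$ and non-decreasing. So on the non-negative integers, $\psi$ lies above the line through its values at $a$ and $a+1$. As $A_\lambda$ and $A_{\delta_n}$ have the same mean, $\ee[\psi(A_\lambda)]\ge\ee[\psi(A_{\delta_n})]=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Proposition \ref{crit} now applies to the z-measures of class II. The formulas for $\Lambda_n(m)$, including (\ref{product}), follow from (\ref{moment}) and (\ref{theta}).

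For the Kingman lattice, take $z=k\beta$ and $z'=\theta/k$, and let $\beta\to0$. These parameters are in class II for small $\beta$. By (\ref{G}), $t_\nu(x)/\beta\to m_s/s$ for the box which lengthens a row of length $s\ge1$, while $t_\nu(x)\to1$ for the box which starts a new row. So the up probabilities converge to Pitman's with $\alpha=-\theta/k$, and these are positive on the same edges. All quantities in the theorem therefore converge. The numbers $\pi_i$ and $\Lambda_n(m)$ do not depend on $\beta$, so the theorem passes to the limit.
\end{proof}

{\it Remark:} By (\ref{cr}), the up-down chain on $\Gamma_n$ is $a_nK+(1-a_n)I$. Hence Lemma \ref{death} and Theorem \ref{main} hold for it too, with the same $J$ and with $\pi_i$ replaced by $a_n\pi_i$.

\section{Asymptotics}\label{asym}

We now let $n\to\infty$ within one of the three classes. All parameters may depend on $n$. For real $t$, write $s^*(t)=s^*(\lfloor t\rfloor)$. Put
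\[ T_l=\xi_{l+1}+\cdots+\xi_n, \]
so that $s^*(t)=\pp(T_J>t)$. Let $E,E_2,E_3,\dots$ be independent exponential variables of mean $1$. For $\theta>0$ define
\[ \sigma=\left(\frac1n+\frac1\theta\right)^{-1},\qquad\tau=\frac{n^2}{\sigma}. \]
When $\theta=\infty$, both are equal to $n$.

\begin{theorem}\label{large}
Suppose that $\theta\to\infty$, at any rate, or that $\theta=\infty$. Fix $c\in\mathbb{R}$.
\begin{enumerate}
\item In class III,
\[ s^*\left(\tau\left(\tfrac23\log\sigma+c\right)\right)\to1-\exp\left(-\tfrac16e^{-3c}\right). \]
\item In class II with $k/\sigma\to0$,
\[ s^*\left(\tau\left(\tfrac12\log((k-1)\sigma)+c\right)\right)\to1-\exp\left(-\tfrac12e^{-2c}\right). \]
\item In class I, and in class II with $k/\sigma$ bounded away from zero, the variables $J$ are tight and
\[ s^*(\tau(\log\sigma+c))=\pp(Z>J)+o(1). \]
Here $Z$ is Poisson with mean $e^{-c}$ and is independent of $J$.
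\end{enumerate}
\end{theorem}

In class I the limit in part 3 is $1-e^{-e^{-c}}(1+e^{-c})$. For Plancherel measure this limit is in \cite[Theorem 5.5]{F1}.

\begin{proof}
By (\ref{pi}), $\ee[\xi_i]\le\tau/i$ and
\[ \ee[\xi_i]=\tau\left(1+O(1/\theta)\right)\left(\frac1i-\frac1{i+\theta-1}\right). \]
Also $\mathrm{Var}(\xi_i)\le\ee[\xi_i]^2$. Summing over $i>l$ gives, uniformly in $1\le l\le n$,
\begin{equation}\label{mv}
\frac{\ee[T_l]}\tau=\log\frac\sigma l+O\left(\frac1l+\frac{l+\log\theta}\theta\right),\qquad\frac{\mathrm{Var}(T_l)}{\tau^2}\le\frac1l.
\end{equation}

For parts 1 and 2, let $m$ satisfy $q_m=o(\sigma)$. By (\ref{mono}),
\begin{equation}\label{sandwich}
\Lambda_{q_{N-1}}(m)\le\Lambda_n(m)\le\Lambda_{q_N}(m),
\end{equation}
and both $q_{N-1}$ and $q_N$ are asymptotic to $n$. The $j$th factor in (\ref{product}) equals
\[ \left(1-\frac{q_j-j}{n-j}\right)\left(1+\frac{q_j-j}{\theta+j}\right)^{-1}. \]
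Applying this at the two ends of (\ref{sandwich}) gives
\[ \log\Lambda_n(m)=-\frac{1+o(1)}\sigma\sum_{j=1}^{m-1}(q_j-j). \]
The sum is $\binom m3$ in class III and $(k-1)\binom m2$ in class II. The condition $q_m=o(\sigma)$ holds for $m$ of order $\sigma^{1/3}$ in part 1, and for $m$ of order $(\sigma/(k-1))^{1/2}$ in part 2. Hence $J^3/(6\sigma)$ in part 1, and $(k-1)J^2/(2\sigma)$ in part 2, converge in distribution to $E$.

In both cases $J\to\infty$ and $J/\theta\to0$ in probability. So (\ref{mv}) shows that $T_J/\tau-\log(\sigma/J)\to0$ in probability. It follows that
\[ \frac{T_J}\tau-\frac23\log\sigma\Rightarrow-\frac13\log(6E),\qquad
\frac{T_J}\tau-\frac12\log((k-1)\sigma)\Rightarrow-\frac12\log(2E) \]
in the respective cases. This proves parts 1 and 2.

For part 3 we first check tightness in class II. There is an $\epsilon>0$ such that, for each $n$, either $k\ge\epsilon n$ or $k\ge\epsilon\theta$. In the first case $J\le N\le1+1/\epsilon$. In the second case (\ref{theta}) gives
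\[ \Lambda_n(m)\le\left(\frac{\theta+1}{\theta+k}\right)^{m-1}, \]
and the base is eventually bounded away from $1$.

It now suffices to show that $\pp(T_l>\tau(\log\sigma+c))\to\pp(Z>l)$ for each fixed $l\ge1$. For fixed $i$, $\xi_i/\tau\Rightarrow E_i/i$. Split $T_l$ at a large fixed index $m$, and apply (\ref{mv}) to $T_m$. This shows that $T_l/\tau-\log\sigma$ has the same limit law as $\sum_{i=l+1}^mE_i/i-\log m$ has when $m\to\infty$. The sum $\sum_{i=l+1}^mE_i/i$ is distributed as the $(l+1)$st largest of $m$ independent exponentials of mean $1$. It exceeds $\log m+c$ exactly when more than $l$ of them do, and the number which do converges in distribution to $Z$.
\end{proof}

For fixed $\theta$ the time scale is $n^2$. In class I the next result is known; see \cite[Theorem 7.5]{F1} for $\theta=1$ and \cite[Section 3.6]{FR} for the general statement.

\begin{theorem}\label{fixed}
Fix $\theta<\infty$, and in class II fix $k$. Let $J_\infty$ be independent of the $E_i$. In class I let $J_\infty=1$, and otherwise let
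\[ \pp(J_\infty\ge m)=\prod_{j=1}^{m-1}\frac{\theta+j}{\theta+q_j}. \]
Then for $c>0$,
\[ \lim_{n\to\infty}s^*(cn^2)=\pp\left(\sum_{i>J_\infty}\frac{E_i}{i(\theta+i-1)}>c\right). \]
\end{theorem}

\begin{proof}
The product tends to $0$ as $m\to\infty$, so $J_\infty$ is finite. By (\ref{product}) and (\ref{sandwich}), $J\Rightarrow J_\infty$. For fixed $i\ge2$ one has $\xi_i/n^2\Rightarrow E_i/(i(\theta+i-1))$. Moreover $\ee[T_l]/n^2=O(1/l)$ uniformly in $n$. Hence $T_J/n^2$ converges in distribution to the stated sum, whose law has no atoms.
\end{proof}

Recall that there is a separation cutoff at times $t_n\to\infty$ if $s^*((1-\epsilon)t_n)\to1$ and $s^*((1+\epsilon)t_n)\to0$ for every $\epsilon\in(0,1)$.

\begin{cor}
In each class there is a separation cutoff if and only if $\theta\to\infty$. The cutoff times in classes I, II and III are respectively
\[ \tau\log\sigma,\qquad\tfrac12\tau\log(\sigma\min(k,\sigma)),\qquad\tfrac23\tau\log\sigma. \]
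\end{cor}

\begin{proof}
If $\theta\to\infty$, apply Theorem \ref{large}. In class II, first pass to subsequences along which $k/\sigma$ tends to zero or is bounded away from zero.

Conversely, suppose that $\theta\le C$ along a subsequence, where $C>0$. Put $l=2$ in classes I and II, and $l=3$ in class III. Then $J\ge l-1$, because $\Gamma_{l-1}$ is a single point. For $i>l$,
\[ \frac{\pi_i}{\pi_l}\ge\frac{i(i-2)}{3(C+2)}, \]
so $\ee[T_J]=O(1/\pi_l)$. By Markov's inequality, a cutoff time must satisfy $t_n=O(1/\pi_l)$.

On the other hand, $\pp(J=l-1)\ge1/(C+3)$. This is clear in class I. In the other classes it follows from (\ref{theta}), which gives $\Lambda_n(l)\le(\theta+l-1)/(\theta+l)$. Therefore
\[ s^*(r)\ge\frac{(1-\pi_l)^r}{C+3}. \]
Since $\pi_l\to0$, the quantity $s^*(3t_n/2)$ stays bounded away from zero along the subsequence. So there is no cutoff.
\end{proof}

\end{document}
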